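\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\cA{{\cal A}}
\def\Aodd{{\cal A}^{\rm odd}}
\def\cE{{\cal E}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\ve{\varepsilon}
\def\tJ{\tilde J}
\def\tA{\tilde A}
\def\tpsi{\tilde\psi}
\def\ttau{\tilde\tau}
\def\bk{{\bf k}}
\def\bl{{\bf l}}
\def\tg{\mathop{\rm tg}\nolimits}

\begin{document}

\title{Form factors of descendant operators:\\ The reflection map at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sinh-Gordon model and in the breather sector of the sine-Gordon model, the form factors of descendants of the exponential fields $V_a$ and $V_{-a}$ are related by a linear map. Feigin and Lashkevich proved that this reflection map exists for generic~$a$. We find it in closed form at every level: it transposes the minors of one explicit matrix. For irrational coupling we determine exactly the values of $a$ at which the reflection property holds. We also show that the construction of the form factors degenerates at the Kac values of $a$ and nowhere else. In each chiral sector we obtain a reflection invariant basis of form factors that stays finite and linearly independent for all values of $a$ and of the coupling.
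\end{abstract}

\section{Introduction}

A local operator of a massive integrable field theory can be specified by its form factors, which solve the bootstrap equations~\cite{KW,Sm}. For the sinh-Gordon particle, or equivalently for the lightest sine-Gordon breather, the form factors of the exponential fields $V_a$ were found in~\cite{KM,Lu}. Developing an ansatz of~\cite{BK}, Feigin and Lashkevich~\cite{FL} labeled the form factors of descendant operators by the elements of a polynomial algebra. Their main result is the reflection property expected from the Liouville theory~\cite{FFLZZ}: for generic $a$ a linear automorphism $r_a$ of this algebra identifies the descendants of $V_a$ with those of~$V_{-a}$. The proof rests on a deformation argument, so it gives neither a formula for $r_a$ nor the set of admissible values of~$a$.

Alekseev and Lashkevich~\cite{AL} extended the existence result to affine Toda theories and obtained invariant analytic families of bases for generic parameters. Lashkevich and Pugai~\cite{LP1,LP2} related the construction to the deformed Virasoro algebra, introduced screening currents, and constructed null vectors at the Kac values of~$a$. They note in~\cite{LP2} that $r_a$ is known explicitly up to level three, and we know of no later extension. For the related Fock $R$ matrix of the quantum toroidal algebra with generic parameters there are formulas based on Macdonald theory~\cite{GG,GN}.

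Here we compute $r_a$ at all levels, keeping the full dependence on the integrals of motion. We write down a matrix $\Xi(a)$ whose minors form a basis over the integrals of motion, and prove that $r_a$ sends each minor of $\Xi(a)$ to the transposed minor of~$\Xi(-a)$. For irrational coupling $p$ we prove that the reflection property holds if and only if $2a$ is not of the form $m+jp$ with integers $m,j$ that are not both even. This is Theorem~\ref{th-main}, our main result. Two further theorems settle expectations stated in~\cite{FL}. Theorem~\ref{th-det} locates all points where the labeling of form factors ceases to be injective. Theorem~\ref{th-basis} shows that in a chiral sector a limiting procedure restores the reflection property at every point.

Several ingredients come from earlier work. Our two currents are, up to rescaling of their arguments, the chiral halves of the screening currents of~\cite{LP1,LP2}. The description of descendants by fermions goes back to Babelon, Bernard and Smirnov~\cite{BBS} and was developed in~\cite{JMS}. The idea that a reflection should exchange two fermions is taken from that line of work, in particular from Negro and Smirnov~\cite{NS}, who applied it to the conformal bases modulo the integrals of motion (see~\cite{AB} for later developments). Theorem~\ref{th-det} is deduced from the Kac determinant of the deformed Virasoro algebra~\cite{SKAO,BP}.

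\section{Form factors of descendant operators}

\subsection{The functions $J^g_{N,a}$}

We use the parameters of~\cite{FL}. The sine-Gordon coupling is $\beta^2=2p/(p+1)$, and the interval $-1<p<0$ gives the sinh-Gordon model. The field $V_a$ is $\e^{\i\alpha\varphi}$ with $\alpha=(2a+1)/\sqrt{2p(p+1)}$. Put
$$
\rho=\e^{\i\pi a},\qquad \omega=\e^{\i\pi p},\qquad \kappa=\e^{\i\pi p/2},\qquad
f(x)=\frac{(x+\omega)(x-\omega^{-1})}{x^2-1}.
$$
Let $\cA=\C[c_{-1},c_{-2},\ldots]=\bigoplus_n\cA_n$, where $c_{-m}$ has level~$m$. The dimension $d_n$ of $\cA_n$ is the number of partitions of~$n$. A bar denotes a second copy of this algebra.

Let $X=(x_1,\ldots,x_N)$ be the exponentiated rapidities, and let $S_m$ denote the power sums. A sequence of signs $\ve\in\{\pm1\}^N$ splits $X$ into $X_\pm=\{x_i\,|\,\ve_i=\pm1\}$. It defines an algebra homomorphism $g\mapsto g_\ve$ on $\cA\otimes\bar\cA$ by
\begin{equation}
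(c_{-m})_\ve=S_m(X_-)-(-1)^mS_m(X_+),\qquad
(\bar c_{-m})_\ve=S_{-m}(X_+)-(-1)^mS_{-m}(X_-).
\label{eval}
\end{equation}
Up to the vacuum expectation value of $V_a$ and a factor common to all operators, the form factors labeled by $g$ are
\begin{equation}
J^g_{N,a}(X)=\sum_\ve W_\ve\,g_\ve,\qquad
W_\ve=\prod_i\rho^{-\ve_i}\prod_{x\in X_-,\ y\in X_+}f(x/y).
\label{Jdef}
\end{equation}
We write $J^g_a$ for the whole sequence, $N=0,1,2,\ldots$ The subalgebra $\Aodd=\C[c_{-1},c_{-3},\ldots]$ represents the integrals of motion. The value of any of its elements does not depend on $\ve$ and factors out of~(\ref{Jdef}). Reversing all signs gives
\begin{equation}
J^{\bar h}_{N,a}(X)=J^h_{N,-a}(X^{-1}),\qquad h\in\cA.
\label{conj}
\end{equation}
When both chiralities are present, the free field matrix elements of~\cite{FL} are, for irrational~$p$,
\begin{equation}
\tJ^g_a=J^{\e^\Gamma g}_a,\qquad
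\Gamma=\sum_{m>0}\gamma_m\frac{\partial^2}{\partial c_{-m}\partial\bar c_{-m}},\qquad
\gamma_{2k-1}=0,\quad\gamma_{2k}=\frac k{\sin^2\pi kp}.
\label{Jtilde}
\end{equation}
They coincide with $J^g_a$ if $g\in\cA$ or $g\in\bar\cA$. The reflection property of~\cite{FL}, in the form quoted in~\cite{LP2}, says that for generic $a$ there is a level preserving linear automorphism $r_a$ of $\cA$ such that
\begin{equation}
\tJ^{h\bar h'}_a=\tJ^{r_a(h)\,\overline{r_{-a}(h')}}_{-a},\qquad h,h'\in\cA.
\label{refl}
\end{equation}
Our proofs do not use this result.

\subsection{Chiral solutions and the bijection property}

Let $\cS_{n,a}$ be the space of sequences $J=(J_N)_{N\ge0}$ of symmetric functions, homogeneous of degree $n$, such that $J_N\prod_{i<j}(x_i+x_j)$ is a polynomial and
\begin{equation}
\begin{gathered}
J_{N+1}(X,0)=2\cos\pi a\cdot J_N(X),\\
\mathop{\rm Res}_{x'=-x}J_{N+2}(X,x,x')
=\i x\sin\pi p\,\Bigl(\prod_if(x_i/x)-\prod_if(x/x_i)\Bigr)J_N(X).
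\end{gathered}
\label{axioms}
\end{equation}
Clearly $\cS_{n,a}=\cS_{n,-a}$. As in~\cite{FL}, we have $J^h_a\in\cS_{n,a}$ for $h\in\cA_n$. Indeed, the simple poles at $x_i=x_j$ cancel by symmetry, and (\ref{axioms}) follows from $f(0)=f(\infty)=1$ and $f(-x)=f(1/x)$.

For a partition $\lambda$ of $n$ of length $\ell=\ell(\lambda)$, let $m_\lambda(J)$ be the coefficient of $x_1^{\lambda_1}\cdots x_\ell^{\lambda_\ell}$ in the expansion of $J_\ell$ in the region $|x_1|\gg\cdots\gg|x_\ell|$.

\begin{lemma}\label{lem-unique}
An element $J\in\cS_{n,a}$ is determined by the $d_n$ numbers $m_\lambda(J)$.
\end{lemma}

This is the usual counting of kernel solutions~\cite{KM,DN}. Let $J\ne0$, and take the least $N$ with $J_N\ne0$. By~(\ref{axioms}), $J_N$ is a symmetric polynomial divisible by $x_1\cdots x_N$. Hence $m_\lambda(J)\ne0$ for some $\lambda$ of length~$N$, which proves the lemma.

Define the linear map
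$$
M_a:\cA_n\to\C^{d_n},\qquad M_ah=\bigl(m_\lambda(J^h_a)\bigr)_{\lambda},
$$
and write it as a matrix in the monomial basis of~$\cA_n$. Let
$$
a_{kl}=\frac{k(p+1)-lp}2,\qquad k,l\ge1.
$$

\begin{theorem}\label{th-det}
For all $p$ and $a$ we have on the level $n$
\begin{equation}
\det M_a=C_n\prod_{kl\le n}\bigl(\rho-\e^{2\pi\i a_{kl}}\rho^{-1}\bigr)^{d_{n-kl}},
\label{det}
\end{equation}
where $C_n$ is a nonzero integer. Hence the map $h\mapsto J^h_a$ has a nonzero kernel on $\cA_n$ if and only if $a\in a_{kl}+\Z$ for some $k,l$ with $kl\le n$.
\end{theorem}

The second statement follows from the first and Lemma~\ref{lem-unique}. Formula (\ref{det}) is proved in Section~\ref{sec-deform}. For generic $p$, null vectors at these points were constructed in~\cite{LP1}.

\begin{corollary}
The map $g\mapsto J^g_a$ is injective on $\cA\otimes\bar\cA$ if and only if $2a\notin\Z+p\Z$.
\end{corollary}

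The union of the sets $a_{kl}+\Z$ is $\frac12(\Z+p\Z)$, so the condition is necessary. If it holds, both chiral maps are injective by Theorem~\ref{th-det} and~(\ref{conj}). Let $g\ne0$, and let $\sum_ih_i\bar h'_i$ with $h_i\in\cA_n$ be its component of the highest level in~$\cA$. As $t\to\infty$, the function $t^{-n}J^g_a(tX,X')$ tends to $\sum_iJ^{h_i}_a(X)J^{\bar h'_i}_a(X')$. This limit is nonzero for some $X,X'$, so $J^g_a\ne0$.

\section{Reflection map: statement and examples}

\subsection{General formula}

Introduce three currents with coefficients in~$\cA$:
\begin{equation}
\begin{aligned}
\psi(u)&=\sum_n\psi_nu^n=\exp\sum_{m>0}\frac{\kappa^m-(-\kappa)^{-m}}m\,c_{-m}u^m,\\
\tpsi(u)&=\sum_n\tpsi_nu^n=\exp\sum_{m>0}\frac{\kappa^{-m}-\kappa^m}m\,c_{-m}u^m,\\
Y(u)&=\sum_nY_nu^n=\exp\sum_{m=1,3,\ldots}\frac2m\,c_{-m}u^m.
\end{aligned}
\label{currents}
\end{equation}
Their modes with negative indices vanish. Note that $Y_n\in\Aodd$ and $Y(u)Y(-u)=1$. For $k,l\in\Z$ put
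\begin{equation}
\begin{gathered}
K_{kl}=\sum_{j=1,3,5,\ldots}\psi_{k-j}\tpsi_{l+j},\qquad
\tau_k(a)=\i\tg\pi\Bigl(a+\frac{kp}2\Bigr),\\
A_k(a)=\rho\kappa^k+\rho^{-1}\kappa^{-k},\qquad
\tA_l(a)=\rho\kappa^{-l}+\rho^{-1}(-\kappa)^l.
\end{gathered}
\label{Kdef}
\end{equation}
For $k,l\ge1$ define the following elements of $\cA_{k+l}$:
\begin{align}
\Theta_{kl}(a)&=\frac{K_{kl}}{A_k(a)\tA_l(a)}+\frac{\tau_k(a)}4\,Y_{k+l}-\frac{\tau_0(a)}8\,Y_kY_l,
\label{Theta}\\
\Xi_{kl}(a)&=\sum^l_{j=1}(-1)^{j-1}\,\Theta_{kj}(a)\,Y_{l-j}.
\label{Xi}
\end{align}
All zeros of $A_k$ and $\tA_l$ lie in the set
$$
\cE=\Bigl\{\frac{m+jp}2\ \Big|\ m,j\in\Z\text{ are not both even}\Bigr\}=-\cE,
$$
so these elements are regular outside~$\cE$. For two sets of positive odd integers $\bk=\{k_1<\cdots<k_s\}$ and $\bl=\{l_1<\cdots<l_s\}$ let
$$
\Xi_a[\bk|\bl]=\det\bigl(\Xi_{k_il_j}(a)\bigr)_{i,j=1}^s.
$$
For $s=0$ this minor equals~$1$.

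\begin{theorem}[Explicit reflection property]\label{th-main}
Let $p$ be irrational.
\begin{enumerate}
\item[(i)] If $a\notin\cE$, the minors $\Xi_a[\bk|\bl]$ form a basis of $\cA$ as a module over~$\Aodd$.
\item[(ii)] If $a\notin\cE$, the relation (\ref{refl}) holds with the $\Aodd$-linear, level preserving automorphism given by
\begin{equation}
r_a\bigl(\Xi_a[\bk|\bl]\bigr)=\Xi_{-a}[\bl|\bk].
\label{main}
\end{equation}
\item[(iii)] If $a\in\cE$, there is no linear automorphism $r$ of $\cA$ such that $J^h_a=J^{r(h)}_{-a}$ for all $h\in\cA$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec-proof}, where rational $p$ is also discussed. Note that the reflection property survives at the points $a\in\Z+p\Z$, although the bijection property fails there.

\subsection{Levels two and four}

Since $K_{11}=\tpsi_2$, $Y_1=2c_{-1}$ and $Y_2=2c_{-1}^2$, formula (\ref{Theta}) gives
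\begin{equation}
\Xi_{11}(a)=\frac{\sin\pi p}2\cdot\frac{c_{-2}-\i c_{-1}^2\tg\pi a}{\sin\pi p-\sin2\pi a}.
\label{level2}
\end{equation}
Up to a constant, this is the self-dual element $h^{(2)}_a$ of~\cite{FL}. On level four the basis consists of $c_{-1}^4$, $c_{-1}c_{-3}$, $c_{-1}^2\Xi_{11}$ and
$$
\Xi_{31}=\Theta_{31},\qquad
\Xi_{13}=\Theta_{13}-2c_{-1}\Theta_{12}+2c_{-1}^2\Theta_{11},
$$
where $K_{31}=\psi_2\tpsi_2+\tpsi_4$ and $K_{1l}=\tpsi_{l+1}$. The reflection exchanges the last two elements. For example, their two-particle functions are
$$
\i x_1x_2\bigl(2(x_1^2+x_1x_2+x_2^2)\sin\pi p\mp(x_1+x_2)^2\sin2\pi a\bigr),
$$
with the upper sign for $\Xi_{31}(a)$ and the lower one for~$\Xi_{13}(a)$.

{\bf Remark.} In the preprint of~\cite{FL} the reflection theorem is printed for $J$, while its proof deals with~$\tJ$. The tildes in (\ref{refl}) cannot be dropped. Suppose that both versions held for generic $a$ with $h\in\cA_4$ and $h'=c_{-2}$. Their difference would give $\partial\,r_a=\mu\,r_a\partial$ on $\cA_4$, where $\partial=\partial/\partial c_{-2}$ and $\mu=(\sin\pi p-\sin2\pi a)/(\sin\pi p+\sin2\pi a)$. Modulo the odd generators we have $r_a(c_{-2})=\mu c_{-2}$, and $\partial K_{13}=-\partial K_{31}$ is a nonzero multiple of $c_{-2}$ by~(\ref{hooks}) below. Taking $h=K_{31}$ and using (\ref{main}) we would get
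$$
-A_3(a)\tA_1(a)=\mu^2A_1(-a)\tA_3(-a).
$$
This is false, since only the left hand side vanishes at $a=(1-3p)/2$.

\subsection{A self-dual basis at arbitrary $a$}

The failure described in Theorem~\ref{th-main}\,(iii) disappears once limits of form factors are admitted. Let $e_\lambda$ be the standard basis of $\C^{d_n}$. For $\det M_a\ne0$ put $h^\lambda_a=M_a^{-1}e_\lambda$ and $J^{[\lambda]}_a=J^{h^\lambda_a}_a$.

\begin{theorem}\label{th-basis}
For any $p$, each function $J^{[\lambda]}_{N,a}(X)$ is a polynomial in $\cos\pi a$. For every $a\in\C$ the resulting sequences $J^{[\lambda]}_a=J^{[\lambda]}_{-a}$, with $\lambda$ running over the partitions of $n$, form a basis of~$\cS_{n,a}$.
\end{theorem}

The functions $J^{[\lambda]}_{N,a}$ are rational in~$\rho$. The orders of their poles at a point $a_0$ do not exceed that of $M_a^{-1}$. Let $s$ be the largest of these orders over all $N$, and suppose that $s>0$. Then $\lim_{a\to a_0}(a-a_0)^sJ^{[\lambda]}_a$ is a nonzero element of~$\cS_{n,a_0}$. It is annihilated by every $m_\nu$, because $m_\nu(J^{[\lambda]}_a)=\delta_{\lambda\nu}$. This contradicts Lemma~\ref{lem-unique}.

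Thus the functions are Laurent polynomials in $\rho$. For every $a$ they give elements of $\cS_{n,a}$ dual to the functionals~$m_\nu$. By Lemma~\ref{lem-unique} these elements form a basis and do not change under $\rho\to\rho^{-1}$. This proves the theorem. By~(\ref{conj}), the same result holds in the antichiral sector.

\section{A deformation of the functions $J^g_{N,a}$}
\label{sec-deform}

\subsection{Deformed Virasoro algebra}

Following the idea of~\cite{LP1}, we regard the construction as a limit of the deformed Virasoro algebra. Let $q_1,q_2$ be generic, in particular multiplicatively independent, and put
$$
Q=q_1q_2,\qquad g_m=\frac{(1-q_1^m)(1-q_2^m)}{m(1+Q^m)},\qquad
G(y)=\sum_{j\ge0}G_jy^j=\exp\sum_{m>0}g_my^m.
$$
Take oscillators with the nonzero commutators $[b_m,b_{-m}]=-g_m$ for $m>0$, acting on the Fock space with vacuum~$|0\rangle$. Let
$$
\Lambda_-(x)={:}\exp\sum_{m\ne0}b_mx^{-m}{:}\,,\qquad
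\Lambda_+(x)={:}\Lambda_-(Qx)^{-1}{:}\,,\qquad
T(x)=\sum_mT_mx^{-m}=\rho\Lambda_-(x)+\rho^{-1}\Lambda_+(x).
$$
We need the following facts from~\cite{SKAO} and \cite[Section~2 and Theorem~3.3]{BP}, where $q=q_1^{-1}$ and $t=q_2$. The modes satisfy the relations
\begin{equation}
\sum_{j\ge0}G_j(T_{m-j}T_{n+j}-T_{n-j}T_{m+j})=\zeta_m\delta_{m+n,0},
\label{DVA}
\end{equation}
with constants $\zeta_m$ independent of~$\rho$. The Verma module of this algebra with highest weight $\rho+\rho^{-1}$ has a basis created by the monomials $T_{-\lambda}=T_{-\lambda_1}\cdots T_{-\lambda_\ell}$, where $\lambda$ is a partition. On level $n$ the determinant of its Shapovalov form equals
\begin{equation}
\prod_{kl\le n}\bigl(\rho^2+\rho^{-2}-q_1^kq_2^l-q_1^{-k}q_2^{-l}\bigr)^{d_{n-kl}},
\label{Kac}
\end{equation}
up to a nonzero factor independent of~$\rho$.

In this section we deform $J$, $\tJ$ and $M_a$ as follows. We replace $(-1)^m$ in (\ref{eval}) by $Q^m$, and take
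$$
f(x)=\frac{(x-q_1)(x-q_2)}{(x-1)(x-Q)},\qquad\gamma_m=\frac{Q^m}{g_m}.
$$
The original objects are recovered at $q_1=-\omega$, $q_2=\omega^{-1}$, and (\ref{conj}) remains valid. Define $\langle h|$ by applying $h$ to $\langle0|$ with $c_{-m}$ replaced by $-b_m/g_m$. Define $|h'\rangle$ by applying $h'$ to $|0\rangle$ with $c_{-m}$ replaced by~$\gamma_mb_{-m}$. Since $G(y)G(Qy)=f(1/y)$ and $G(y)G(y/Q)=f(y)$, the Wick theorem gives
\begin{equation}
\tJ^{h\bar h'}_{N,a}(X)=\prod_{i<j}G(x_j/x_i)\cdot\langle h|T(x_1)\cdots T(x_N)|h'\rangle
\label{JT}
\end{equation}
as expansions in the region $|x_1|\gg\cdots\gg|x_N|$.

\subsection{Proof of Theorem~\ref{th-det}}

Order the sequences $\nu\in\Z^\ell$ with sum $n$ by dominance of partial sums. By~(\ref{JT}), $m_\lambda(J^h_a)=\langle h|v_\lambda\rangle$, where $v_\lambda$ is $T_{-\lambda}|0\rangle$ plus a combination of vectors $T_{-\nu}|0\rangle$ with $\nu\in\Z^{\ell(\lambda)}$ and $\nu>\lambda$.

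If $\nu_i<\nu_{i+1}$, the relation (\ref{DVA}) expresses $T_{-\nu}|0\rangle$ through strictly greater sequences and shorter ones. If $\nu_\ell\le0$, the vector vanishes or is proportional to a shorter one. It also vanishes if a partial sum exceeds $n$, so this reduction terminates. Thus $v_\lambda-T_{-\lambda}|0\rangle$ is a combination of vectors $T_{-\nu}|0\rangle$ with partitions $\nu$ that are either shorter than $\lambda$, or of the same length and greater.

Consequently $\det M_a$ is the determinant of the vectors $T_{-\lambda}|0\rangle$ in a basis of the Fock space independent of~$\rho$. The Shapovalov matrix can be computed in the Fock space, where it is the product of the matrix of these vectors and a matrix over $\C[\rho^{\pm1}]$. Hence $\det M_a$ divides (\ref{Kac}) in~$\C[\rho^{\pm1}]$.

Let $L=\sum_\lambda\ell(\lambda)$. By~(\ref{Jdef}), $\rho^L\det M_a$ is a polynomial in $z=\rho^2$ of degree at most~$L$. The coefficient of $z^L$ comes from the terms with $X_+=\emptyset$. It is the determinant $C_n\ne0$ of the transition matrix from power sums to monomial symmetric functions. The constant term comes from $X_-=\emptyset$ and equals $\pm C_nQ^{nd_n}$. The divisibility gives
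$$
\rho^L\det M_a=C_n\prod_{kl\le n}(z-q_1^kq_2^l)^{s^+_{kl}}(z-q_1^{-k}q_2^{-l})^{s^-_{kl}},
\qquad0\le s^\pm_{kl}\le d_{n-kl}.
$$
Comparing the powers of $q_1$ in the constant term, we find $\sum_{k,l}k(s^+_{kl}-s^-_{kl})=nd_n$. On the other hand, the logarithmic derivative of the generating function of the numbers $d_n$ gives $\sum_{k,l}kd_{n-kl}=nd_n$. This forces $s^+_{kl}=d_{n-kl}$ and $s^-_{kl}=0$, so that
$$
\det M_a=C_n\prod_{kl\le n}(\rho-q_1^kq_2^l\rho^{-1})^{d_{n-kl}}.
$$
Both sides are Laurent polynomials in $q_1,q_2,\rho$. Setting $q_1=-\omega$, $q_2=\omega^{-1}$ we obtain~(\ref{det}).

\subsection{Reduction to one chirality}

\begin{lemma}\label{lem-two}
Let $p$ be irrational and $2a\notin\Z+p\Z$. Then (\ref{refl}) holds with $r_a=M_{-a}^{-1}M_a$.
\end{lemma}

For generic $q_1,q_2,\rho$, the vectors $T_{-\lambda}|0\rangle$ form a basis of the Fock space for both $\rho$ and~$\rho^{-1}$. The two Fock modules are therefore isomorphic to the same Verma module. Let $R$ be the isomorphism from the first to the second that fixes the vacuum. Define $r$ and $r'$ by $\langle r(h)|=\langle h|R^{-1}$ and $|r'(h')\rangle=R|h'\rangle$. Then (\ref{JT}) gives
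$$
\tJ^{h\bar h'}_a=\tJ^{r(h)\,\overline{r'(h')}}_{-a}.
$$
Taking $h'=1$ and applying the functionals $m_\lambda$, we get $r=M_{-a}^{-1}M_a$. Taking $h=1$ and using (\ref{conj}), we get $r'=M_a^{-1}M_{-a}$. For fixed $h,h',N$ this is an identity between rational functions of $q_1,q_2,\rho,X$. Under the assumptions of the lemma, $\gamma_m$ and $M_{\pm a}^{-1}$ are regular at $q_1=-\omega$, $q_2=\omega^{-1}$. Specializing to this point proves the lemma.

\section{Proof of the explicit reflection property}
\label{sec-proof}

We return to the undeformed functions and take $p$ irrational. After checking the basis property, we show that the normalized form factor of a minor is the minor of the normalized form factors. It then remains to compare the form factors of single matrix elements at $a$ and~$-a$. We prove that they solve the same nondegenerate linear system. Finally we treat the points of~$\cE$.

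\subsection{The basis property}

Work modulo the ideal generated by $c_{-1},c_{-3},\ldots$ Identify the quotient with the algebra of symmetric functions by taking $\i\sin(\pi mp)\,c_{-2m}$ as the $m$th power sum. Then $Y=1$, $\psi(u)=H(u^2)$ and $\tpsi(v)=E(-v^2)$, where $H$ and $E$ generate the complete and the elementary symmetric functions. The hook Schur functions satisfy $H(x)E(y)=1+(x+y)\sum_{i,j\ge0}s_{(i|j)}x^iy^j$, see~\cite[I.3]{Mac}. Hence, in the quotient,
\begin{equation}
A_{2i+1}\tA_{2j+1}\,\Xi_{2i+1,2j+1}=K_{2i+1,2j+1}=(-1)^{j+1}s_{(i|j)}.
\label{hooks}
\end{equation}
By the Giambelli formula, the minors $\Xi_a[\bk|\bl]$ with $a\notin\cE$ become nonzero multiples of the Schur functions, each occurring once. They are thus homogeneous lifts of a basis of the quotient. Since $\cA$ is a free graded $\Aodd$-module, this proves~(i).

\subsection{Form factors of minors}

Fix $N$ and generic $X$ and~$a$. Put
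$$
\langle h\rangle_a=\frac{J^h_{N,a}(X)}{J^1_{N,a}(X)},\qquad
P(u)=\prod_i(1-x_iu),\qquad t_i=\omega^{\ve_i}x_i^2.
$$
By~(\ref{eval}), the current $Y(u)$ takes the value $P(-u)/P(u)$, while
\begin{equation}
\begin{aligned}
\psi_\ve(u)&=\prod_i\frac{1+\kappa^{\ve_i}x_iu}{1-\kappa^{-\ve_i}x_iu}
=\frac{\prod_i(1-t_iu^2)}{P(\kappa u)P(u/\kappa)},\\
\tpsi_\ve(v)&=\prod_i\frac{1+\ve_i\kappa^{-\ve_i}x_iv}{1+\ve_i\kappa^{\ve_i}x_iv}
=\frac{P(\kappa v)P(-v/\kappa)}{\prod_i(1-t_iv^2)}
=\frac{\prod_i(1-\omega^{-\ve_i}x_i^2v^2)}{P(v/\kappa)P(-\kappa v)}.
\end{aligned}
\label{values}
\end{equation}
The element $K_{kl}$ is the coefficient of $u^kv^l$ in the expansion for $|u|\ll|v|\ll1$ of
$$
K(u,v)=\frac{uv}{v^2-u^2}\,\psi(u)\tpsi(v).
$$

\begin{lemma}\label{lem-wick}
We have $\langle\Xi_a[\bk|\bl]\rangle_a=\det\bigl(\langle\Xi_{k_il_j}(a)\rangle_a\bigr)$.
\end{lemma}

The argument is the standard one for soliton tau functions. Divide the factor that a pair $i<j$ contributes to $W_\ve$ by $t_j-t_i$. The result is a $2\times2$ matrix in $\ve_i,\ve_j$. It has rank one, because
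$$
f(x_i/x_j)f(x_j/x_i)=\frac{(\omega x_j^2-\omega^{-1}x_i^2)(\omega^{-1}x_j^2-\omega x_i^2)}{(x_j^2-x_i^2)^2}.
$$
Therefore $W_\ve=\Delta(t)\prod_iw_i(\ve_i)$ with some functions $w_i$, where $\Delta(t)=\prod_{i<j}(t_j-t_i)$. Put $\xi=u^{-2}$ and $\eta=v^{-2}$. By~(\ref{values}), $K_\ve(u,v)$ equals
$$
k_\ve(\xi,\eta)=\frac1{\xi-\eta}\prod_i\frac{\xi-t_i}{\eta-t_i}
$$
times a function of $u$ and a function of $v$, both independent of~$\ve$.

Consider the row $e(t)=\bigl(1,t,\ldots,t^{N-1},(t-\eta_1)^{-1},\ldots,(t-\eta_s)^{-1}\bigr)$. The determinant with the rows $e(t_1),\ldots,e(t_N),e(\xi_1),\ldots,e(\xi_s)$ equals $\Delta(t)\det\bigl(k_\ve(\xi_i,\eta_j)\bigr)$. To see this, subtract from each of the last $s$ columns its interpolation polynomial at the nodes $t_1,\ldots,t_N$.

Multiply this identity by $\prod_iw_i(\ve_i)$ and sum over~$\ve$. By multilinearity we get a single determinant of the block form $\bigl(\begin{smallmatrix}{\sf A}&{\sf B}\\{\sf C}&{\sf D}\end{smallmatrix}\bigr)$, whose $i$th row for $i\le N$ is $\sum_{\ve_i}w_i(\ve_i)e(t_i)$. Here $\det{\sf A}=J^1_{N,a}$. The determinant equals $\det{\sf A}\cdot\det({\sf D}-{\sf CA}^{-1}{\sf B})$, and the entries of the last matrix are given by the case $s=1$. Hence
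$$
\bigl\langle\det\bigl(K(u_i,v_j)\bigr)\bigr\rangle_a=\det\bigl(\langle K(u_i,v_j)\rangle_a\bigr).
$$
Extracting coefficients, we see that $\langle\cdot\rangle_a$ commutes with taking any minor of the matrix~$(K_{kl})$.

Elements of $\Aodd$ factor out of $\langle\cdot\rangle_a$. By the Cauchy--Binet formula, the property just proved therefore survives multiplication on either side by a triangular matrix over~$\Aodd$. By the expansion of the determinant of a sum into complementary minors, it also survives addition of a matrix over~$\Aodd$. The matrix $\Xi$ is obtained from $K$ by such operations, which proves the lemma.

\subsection{Reflection of the matrix elements}

\begin{lemma}\label{lem-entry}
For all $k,l\ge1$ we have $\langle\Xi_{kl}(a)\rangle_a=\langle\Xi_{lk}(-a)\rangle_{-a}$.
\end{lemma}

Let $\Theta_a(u,v)=\sum_{k,l\ge1}\Theta_{kl}(a)u^kv^l$, and define an operation $\sigma$ on series by
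$$
(\sigma F)(u,v)=Y(u)Y(v)F(-v,-u).
$$
The generating function of the elements $\Xi_{kl}(a)$ is $-Y(v)\Theta_a(u,-v)$. Hence the lemma is equivalent to
\begin{equation}
\langle\Theta_a\rangle_a=\langle\sigma\Theta_{-a}\rangle_{-a}.
\label{goal}
\end{equation}
We prove this in four steps. An omitted argument of $A_k,\tA_l,\tau_k,\ttau_l$ is~$a$.

\medskip
{\it Step 1. Two expansions.} The expansion of $K(u,v)$ for $|v|\ll|u|\ll1$ has the coefficients
$$
K'_{kl}=-\sum_{j=1,3,\ldots}\psi_{k+j}\tpsi_{l-j}.
$$
We have $K_{kl}=0$ for $k\le0$ and $K'_{kl}=0$ for $l\le0$, and both vanish for $k+l<0$. The identities $\psi(u)\tpsi(u)=Y(u/\kappa)$ and $\psi(u)\tpsi(-u)=Y(\kappa u)$ give
$$
K_{kl}-K'_{kl}=\tfrac12\bigl(\kappa^{-k-l}-(-1)^l\kappa^{k+l}\bigr)Y_{k+l}.
$$
This is the exchange relation of the two screening currents found in~\cite{LP2}. Put $\ttau_l=\bigl(\rho\kappa^{-l}-\rho^{-1}(-\kappa)^l\bigr)/\tA_l$, and note that $\tau_k=(\rho\kappa^k-\rho^{-1}\kappa^{-k})/A_k$. Then
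\begin{equation}
\ttau_l-\tau_k=\frac{2\bigl(\kappa^{-k-l}-(-1)^l\kappa^{k+l}\bigr)}{A_k\tA_l},\qquad
\tau_k(-a)=-\tau_{-k}(a),\qquad\ttau_l(-a)=-\ttau_{-l}(a).
\label{tau}
\end{equation}
Define
$$
F_a=\sum_{k,l\in\Z}\frac{K_{kl}}{A_k\tA_l}u^kv^l\in\cA((v))[[u]],\qquad
F'_a=\sum_{k,l\in\Z}\frac{K'_{kl}}{A_k\tA_l}u^kv^l\in\cA((u))[[v]].
$$
The coefficient of $u^kv^l$ in $F_a-F'_a$ is $\frac14(\ttau_l-\tau_k)Y_{k+l}$. This determines the coefficients of $F_a$ with $l\le0$ and those of $F'_a$ with $k\le0$. Using (\ref{Theta}) for $k,l\ge1$, and $\ttau_0=\tau_0$, we obtain
\begin{align*}
F_a-\Theta_a&=-\frac{Y(v)}4\sum_{k>0}\tau_k\Bigl(\frac uv\Bigr)^k
+\frac{Y(u)}4\sum_{l<0}\ttau_l\Bigl(\frac vu\Bigr)^l
+\frac{\tau_0}8(Y(u)-1)(Y(v)+1),\\
F'_a-\Theta_a&=\frac{Y(v)}4\sum_{k<0}\tau_k\Bigl(\frac uv\Bigr)^k
-\frac{Y(u)}4\sum_{l>0}\ttau_l\Bigl(\frac vu\Bigr)^l
+\frac{\tau_0}8(Y(u)+1)(Y(v)-1).
\end{align*}
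By (\ref{tau}) and $Y(u)Y(-u)=1$, these formulas give $\sigma(F_{-a}-\Theta_{-a})=F'_a-\Theta_a$. The coefficients of this series lie in $\Aodd$, where $\langle\cdot\rangle_a$ and $\langle\cdot\rangle_{-a}$ agree. Therefore
\begin{equation}
\langle\Theta_a\rangle_a-\langle\sigma\Theta_{-a}\rangle_{-a}
=\langle F'_a\rangle_a-\langle\sigma F_{-a}\rangle_{-a}.
\label{difference}
\end{equation}

{\it Step 2. Residues.} Fix $i$, and let $\ve'$ denote the configuration with the $i$th particle removed. We claim that
\begin{equation}
\begin{aligned}
&(1-\kappa^{-\ve_i}x_iu)\,W_\ve K_\ve(u,v)\Big|_{u=\kappa^{\ve_i}/x_i}\\
&\qquad=\rho^{-\ve_i}\,\frac{-(\kappa+\kappa^{-1})x_iv}{(1-x_iv/\kappa)(1+\kappa x_iv)}\,
W_{\ve'}\tpsi_{\ve'}(v)\prod_{j\ne i}\frac{x_i+\omega^{\ve_j}x_j}{x_i-x_j},\\
&(1+\ve_i\kappa^{\ve_i}x_iv)\,W_\ve K_\ve(u,v)\Big|_{v=-\ve_i\kappa^{-\ve_i}/x_i}\\
&\qquad=\rho^{-\ve_i}\,\frac{(\kappa^{-1}-\kappa)x_iu}{(1-x_iu/\kappa)(1-\kappa x_iu)}\,
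W_{\ve'}\psi_{\ve'}(u)\prod_{j\ne i}\frac{x_i-\omega^{-\ve_j}x_j}{x_i-x_j}.
\end{aligned}
\label{residues}
\end{equation}
In each case the first fraction is the product of $uv/(v^2-u^2)$ and what remains of the $i$th factors of~(\ref{values}). If $\ve_j=\ve_i$, the $j$th factor of the last product is simply the $j$th factor of $\psi_\ve$ (respectively $\tpsi_\ve$) at the pole. If $\ve_j=-\ve_i$, these factors at the pole are
$$
\frac{x_i+x_j}{x_i-\omega^{\ve_i}x_j}\qquad\text{and}\qquad\frac{x_i+x_j}{x_i+\omega^{-\ve_i}x_j}.
$$
They are multiplied by the factor $(x_i+\omega^{-\ve_i}x_j)(x_i-\omega^{\ve_i}x_j)/(x_i^2-x_j^2)$ of~$W_\ve$. This proves~(\ref{residues}).

The right hand sides of (\ref{residues}) depend on $\ve_i$ only through~$\rho^{-\ve_i}$. So the poles of $\langle K(u,v)\rangle_a$ associated with $x_i$, in $u$ and in $v$ respectively, have principal parts of the form
\begin{equation}
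y_i(v)\Bigl(\frac\rho{1-\kappa x_iu}+\frac{\rho^{-1}}{1-x_iu/\kappa}\Bigr),\qquad
\tilde y_i(u)\Bigl(\frac\rho{1-x_iv/\kappa}+\frac{\rho^{-1}}{1+\kappa x_iv}\Bigr).
\label{principal}
\end{equation}

{\it Step 3. The linear system.} Call a Laurent polynomial admissible if it has no terms of degree $\ge N$. Let $\cU_a$ be the space of functions $R(u)/P(u)$ with admissible $R$ such that
\begin{equation}
\rho R(\kappa u)P(u/\kappa)+\rho^{-1}R(u/\kappa)P(\kappa u)\quad\text{is odd in }u.
\label{system}
\end{equation}
We identify such functions with their Laurent series at $u=0$. Let us show that the coefficient of each power of $v$ in both terms on the right of (\ref{difference}) belongs to~$\cU_a$.

Consider $\sum_k\langle K'_{kl}\rangle_au^k$ for fixed~$l$. It is a rational function that vanishes at infinity. Apart from $u=0$, its only poles have the first form in~(\ref{principal}), with constant coefficients. Dividing its $k$th Laurent coefficient by $A_k$ for every $k$, we obtain a function $\phi(u)$. This function is a linear combination of negative powers of $u$ and of the fractions $(1-x_iu)^{-1}$. Thus $\phi=R/P$ with admissible $R$, and
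$$
\sum_k\langle K'_{kl}\rangle_au^k=\rho\,\phi(\kappa u)+\rho^{-1}\phi(u/\kappa).
$$
By~(\ref{values}), the left hand side becomes odd after multiplication by $P(\kappa u)P(u/\kappa)$. This is the condition~(\ref{system}), which proves the claim for~$\langle F'_a\rangle_a$.

Now apply the same argument at $-a$ in the variable $v$, using the second form in (\ref{principal}) and the last expression in~(\ref{values}). It shows that the coefficient of $u^k$ in $\langle F_{-a}\rangle_{-a}$ is $\tilde\phi(v)=\tilde R(v)/P(v)$, where $\tilde R$ is admissible and
$$
\rho^{-1}\tilde R(v/\kappa)P(-\kappa v)+\rho\tilde R(-\kappa v)P(v/\kappa)\quad\text{is odd in }v.
$$
Replacing $v$ by $-v$ in the first summand alone does not change the even part of this expression. After this replacement the condition is exactly (\ref{system}) for $R(u)=\tilde R(-u)$. Hence $Y(u)\tilde\phi(-u)=R(u)/P(u)$ lies in~$\cU_a$. The coefficient of $v^l$ in $\langle\sigma F_{-a}\rangle_{-a}$ is a finite linear combination of such functions, and the claim follows.

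\medskip
{\it Step 4. Uniqueness.} The left hand side of (\ref{difference}) contains no negative powers of~$u$. Its coefficient at $v^l$ is therefore $R/P$, where $R$ is a polynomial of degree less than $N$ that satisfies~(\ref{system}). The vanishing of the coefficients of $1,u^2,\ldots,u^{2N-2}$ is a system of $N$ linear equations for the $N$ coefficients of~$R$. Its matrix is of the type found in~\cite{KM}.

Divide the system by $\rho$ and let $\rho\to\infty$. It becomes $R(\kappa u)P(u/\kappa)=-R(-\kappa u)P(-u/\kappa)$. For generic $X$ the polynomials $P(\pm u/\kappa)$ are coprime and have degree $N$, so $R=0$. The determinant of the system is thus a nonzero Laurent polynomial in $\rho$, and $R=0$ for generic~$a$. This proves (\ref{goal}) and Lemma~\ref{lem-entry}.

\medskip
We can now prove~(ii). Lemma~\ref{lem-unique} with $n=0$ gives $J^1_a=J^1_{-a}$. Let $r_a$ be defined by~(\ref{main}). By Lemmas~\ref{lem-wick} and~\ref{lem-entry}, we have $J^h_a=J^{r_a(h)}_{-a}$ for generic $a$ whenever $h$ is one of the minors. Since odd elements factor out, this holds for all $h\in\cA$. Applying the functionals $m_\lambda$ we get
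\begin{equation}
r_a=M_{-a}^{-1}M_a
\label{rMM}
\end{equation}
on each level, as an identity of rational functions of~$\rho$. Lemma~\ref{lem-two} now gives (\ref{refl}) for generic~$a$. By~(i), the matrices of $r_{\pm a}$ on each level are regular and invertible at every $a\notin\cE$. So (\ref{refl}) extends to all such points by continuity.

\subsection{Exceptional points}

Let $a_0=(m+jp)/2\in\cE$, and suppose that an automorphism as in (iii) exists at~$a_0$. Different levels give functions of different degrees of homogeneity. Hence on every level
\begin{equation}
\mathop{\rm Im}M_{a_0}=\mathop{\rm Im}M_{-a_0}.
\label{images}
\end{equation}
Since $J^h_{N,a+1}=(-1)^NJ^h_{N,a}$, we may shift $a_0$ by an integer. We may also change its sign. From now on $j$ stands for~$|j|$. As $p$ is irrational, $a_{k'l'}\in\pm a_{kl}+\Z$ if and only if $k'-l'=\pm(k-l)$ and $k'-k$ is even.

Let $j$ be odd. Then we may take $a_0=a_{kl}$ with $(k,l)=(j+1,1)$ or $(1,j+1)$. On level $j+1$ the matrix $M_{a_0}$ is degenerate by~(\ref{det}). The only pair with $k'-l'=l-k$ and $k'l'\le j+1$ is $(k',l')=(l,k)$, and for it $k'-k$ is odd. So $M_{-a_0}$ is invertible on this level, contrary to~(\ref{images}).

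Let $j$ be even. Then $m$ is odd, and we may take $a_0=a_{1,j+1}$, so that $-a_0\in a_{j+1,1}+\Z$. On level $j+2$ the only factor of $\det M_{-a}$ that vanishes at $a_0$ has $(k,l)=(j+1,1)$, and its exponent is $d_1=1$. The zero is therefore simple. By~(\ref{images}), the adjugate matrix of $M_{-a_0}$ annihilates the image of~$M_{a_0}$. Hence (\ref{rMM}) is regular at $a_0$ on this level. We show that this is false.

For $j=0$, formula (\ref{level2}) gives
$$
r_a(c_{-2})=\frac{\sin\pi p-\sin2\pi a}{\sin\pi p+\sin2\pi a}\,(c_{-2}+\i c_{-1}^2\tg\pi a)+\i c_{-1}^2\tg\pi a,
$$
which has a pole at $a_0=1/2$. For $j\ge2$ the element $\Xi_{j+1,1}(a)=\Theta_{j+1,1}(a)$ is regular at $a_0$, because $A_0$, $A_{j+1}$ and $\tA_1$ do not vanish there. Its image is
$$
\Xi_{1,j+1}(-a)=\sum^{j+1}_{s=1}(-1)^{s-1}\Theta_{1s}(-a)Y_{j+1-s}.
$$
Among the denominators $A_0(-a)$, $A_1(-a)$, $\tA_s(-a)$, only $\tA_j(-a)$ vanishes at~$a_0$. The corresponding numerator $K_{1j}Y_1=2c_{-1}\tpsi_{j+1}$ is nonzero. So $r_a$ has a pole at $a_0$ in this case too. This proves (iii) and completes the proof of Theorem~\ref{th-main}.

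\subsection{Rational values of $p$}

For rational $p$ the minors no longer form a basis, and some of the constants $\gamma_m$ are infinite. Nevertheless, the map (\ref{main}) has a limit.

\begin{corollary}
Let $p$ be rational and $a\notin\cE$. On each level the matrix of $r_a$, as a rational function of $\kappa$ and $\rho$, is regular and invertible at this point. Its value satisfies $J^h_a=J^{r_a(h)}_{-a}$ for all $h\in\cA$.
\end{corollary}

By (\ref{rMM}) and (\ref{det}), the poles of this matrix lie on the curves $-a\in a_{kl}+\Z$. If $k$ and $l$ are both even, the points of such a curve with irrational $p$ lie outside~$\cE$. By Theorem~\ref{th-main} the curve then carries no pole. On the remaining curves $a\in\cE$ for every~$p$. Thus $r_{\pm a}$ are regular at the given point, and the identities $r_{-a}r_a=1$ and $J^h_a=J^{r_a(h)}_{-a}$ follow by continuity.

\section{Conclusion}

The reflection map of~\cite{FL} reduces at all levels to the transposition of the matrix~(\ref{Xi}). For irrational $p$ the reflection property fails exactly on the set~$\cE$. For every $p$ the bijection property fails exactly on $\frac12(\Z+p\Z)$. In a chiral sector both failures are removed by passing to the basis of Theorem~\ref{th-basis}.

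Theorem~\ref{th-basis} concerns one chirality only. When the two are combined, self-dual form factors acquire poles in $a$, which are related to operator resonances~\cite{FL,LP2}. We have also not identified the minors with particular Fock descendants of the Lagrangian field. A natural next step is to compare the matrix $\Xi$ with the fermionic basis of~\cite{JMS,NS}.

\end{document}
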